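\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem*{Theorem}{Theorem}
\newtheorem*{Corollary}{Corollary}
\newtheorem*{Proposition}{Proposition}
\newtheorem*{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\def\tl{\widetilde}
\def\ol{\overline}
\def\x{\times}
\def\p{\mathfrak p}
\def\PP{\mathfrak P}
\def\eps{\varepsilon}
\def\vp{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{c-Ind}
\numberwithin{equation}{subsection}

\begin{document}

\title[Base change for $U(1,1)$ over any local field]{Explicit base change for the supercuspidal representations of $U(1,1)$ over an arbitrary non-archimedean local field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E50; Secondary 11F70, 11S37}

\begin{abstract}
Let $F/F_0$ be a separable quadratic extension of non-archimedean local fields, with no restriction on the characteristic or the residual characteristic. Starting from a type, we compute inducing data for the stable and labile base changes of every supercuspidal representation of $U(1,1)(F_0)$. The principal new case is that of a wildly ramified extension of dyadic fields, exceptional representations included.
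\end{abstract}
\maketitle

In \cite{Bl}, L.~Blasco describes in terms of types the two base changes to $GL(2,F)$ of the supercuspidal representations of $U(1,1)(F_0)$. She assumes that $F_0$ has characteristic zero and that its residual characteristic $p$ is odd. We remove both hypotheses.

\smallskip

The serious one is the second. When $p=2$ and $F/F_0$ is ramified, the Galois cohomology of pro-$p$ groups no longer vanishes, so the comparison of twisted and ordinary conjugacy classes made in \cite{Bl} is not available. Moreover, the base change of a representation of minimal level is usually not of minimal level. Two things must then be found:
\begin{enumerate}
\item a character of $F^\x$ that twists the base change down to its minimal level;
\item the stratum and the inducing character of this twist.
\end{enumerate}
Theorem \ref{main} gives both. The inducing character is determined exactly, with no unramified twist left over. In the main case, its value on each generator is a product of one value of the original type, some abelian terms, and a quadratic Gauss sum over the residue field.

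\smallskip

For $p$ odd, depth zero was treated by J.~Adler and J.~Lansky \cite{AL1,AL2}, and C.~Blondel and G.~Tam \cite{BT} have results in higher rank. For $p=2$, the closest work concerns $GL(2)$. The exceptional representations were studied by P.~Kutzko \cite{Ku}; see also \cite[\S\S44--45]{BH2}. The lifting theory of C.~Bushnell and G.~Henniart \cite{BH1,BH3} applies when $F/F_0$ is tame. For $F/F_0$ wild, D.~Kim \cite{Ki} gives an explicit lifting of the dihedral (Weil) representations and compares them with induced representations. Recently S.~R.~Cherukara \cite{Ch} computed conductors of quadratic base changes and identified the base change of the exceptional representations of $GL(2,\mathbb Q_2)$ of conductor $3$ and trivial central character; that paper records that no closed description is known for exceptional representations in general. Our formulas hold for every dyadic field, conductor and central character, and do not use a presentation of the Langlands parameter.

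\smallskip

Section \ref{packets} reduces the problem to $GL(2,F_0)$, by the device of Y.~Flicker \cite{Fl} that \cite{Bl} uses for endoscopic packets. It also deduces the tame cases from known results. The wild endoscopic packets are treated in Section \ref{endo}, which overlaps in subject with \cite{Ki}, and the wild singleton packets in Section \ref{single}. The complete answer consists of Propositions \ref{reduction} and \ref{tame}, Corollary \ref{rect} and Theorem \ref{main}.

Section \ref{pairs} contains the calculation on which Section \ref{single} rests: the evaluation, by stationary phase, of the local constant of a pair of ramified types. Two ideas are borrowed. That a type can be read off from twisted local constants comes from the converse theorem in \cite[\S27]{BH2}. Proposition \ref{barnes} is a form of the $p$-adic Barnes identities studied by W.-C.~W.~Li and P.~G\'erardin \cite{Li,GL}; we prove the version we need. For pairs with a common simple character, see also V.~Paskunas and S.~Stevens \cite{PS}.

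\section{Notation}

\subsection{}\label{fields}
For a local field $K$ we use the symbols $\mathfrak o_K,\p_K,v_K,U_K^i$ as usual. For $F_0$ we write $\mathfrak o_0,\p_0,v,U_0^i$, and $q$ is the order of the residue field. Let $x\mapsto\ol x$ and $N$ be the conjugation and the norm of $F/F_0$. Let $\eta$ be the character of $F_0^\x$ with kernel $N(F^\x)$, let $\mu$ be an extension of $\eta$ to $F^\x$, and let $\eta_0$ be the unramified character of $F_0^\x$ of order $2$.

All characters and cuspidal representations are unitary. The level $\ell(\theta)$ of a character $\theta$ of $K^\x$ is the least $l\ge0$ such that $\theta$ is trivial on $U_K^{l+1}$. We put $\vp_F=\vp\circ N$ and $\ol\theta(x)=\theta(\ol x)$, and we write $\vp\pi$ for the twist of $\pi$ by $\vp\circ\det$.

Fix a character $\psi_0$ of $F_0$ of conductor $\p_0$, and let $\psi=\psi_0\circ\tr_{F/F_0}$. Local constants $\eps(\cdot)$ are taken at $s=1/2$, relative to $\psi_0$ or $\psi$. Put $\lambda=\eps(\eta)$. We use the Langlands correspondence, which preserves local constants of pairs \cite{LRS,HT,He}, and we write $\Sw$ for the Swan conductor on either side. Let $I(E,\xi)$ be the representation of $GL(2)$ whose parameter is induced from a character $\xi$ of a quadratic extension $E$.

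When $F/F_0$ is ramified, put $t=\ell(\eta)$. For a representation $\rho$ of the Weil group of $F$,
\begin{equation}\label{ind}
\eps(\Ind\rho)=\lambda^{\dim\rho}\eps(\rho),\qquad
\Sw(\Ind\rho)=\Sw(\rho)+t\dim\rho ,
\end{equation}
the second formula being for $F/F_0$ ramified.

Suppose that $p=2$ and $F/F_0$ is ramified, so that $t\ge1$. For $r\ge0$ put $r^\sharp=\max(r,2r-t)$. By \cite[V, \S3]{Se}, the norm induces a map
\begin{equation}\label{norm}
U_F^{r^\sharp}/U_F^{r^\sharp+1}\longrightarrow U_0^r/U_0^{r+1},
\end{equation}
which is bijective if $r\ne t$ and has a kernel of order $2$ if $r=t$. In particular $\ell(\vp_F)\le\ell(\vp)^\sharp$, and $N$ identifies $F^\x/U_F^j$ with $F_0^\x/U_0^j$ for $j\le t$. Also $v_F(z-\ol z)\ge v_F(z)+t$, with equality if $v_F(z)$ is odd. Hence
\begin{equation}\label{regular}
\ell(\chi/\ol\chi)=\ell(\chi)-t\quad\text{if $\ell(\chi)-t$ is odd and positive.}
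\end{equation}

\subsection{Abelian local constants.}\label{abelian}
Let $K$ be a local field and $\psi_K$ an additive character of conductor $\p_K$. If $\theta$ has level $m\ge1$, let $c=c_\theta$ be an element such that $\theta(1+x)=\psi_K(cx)$ for $2v_K(x)>m$. If $\ell(\theta)=0$, put $c_\theta=0$. For $m\ge1$ we have \cite[\S23]{BH2}
\begin{equation}\label{tate}
\eps(\theta)=\theta(c)^{-1}\psi_K(c)\cdot
\begin{cases}1&m\text{ odd},\\
q_K^{-1/2}\sum_{x\in\p_K^{m/2}/\p_K^{m/2+1}}f(x)&m\text{ even},\end{cases}
\end{equation}
where $f(x)=\theta(1+x)^{-1}\psi_K(cx)$ and $q_K=|\mathfrak o_K/\p_K|$.

\begin{Lemma}
(i) If $2\ell(\theta_1)<m$, then $\eps(\theta\theta_1)=\theta_1(c)^{-1}\eps(\theta)$.

\noindent(ii) Let $\theta_1,\theta_2$ have levels less than $m$, with sum at most $m$, and put $c_i=c_{\theta_i}$. Then
$$\frac{\eps(\theta\theta_1\theta_2)\,\eps(\theta)}{\eps(\theta\theta_1)\,\eps(\theta\theta_2)}
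=\psi_K(-c_1c_2/c)=\theta_1(1+c_2/c)^{-1}.$$
\end{Lemma}

\begin{proof}
Part (i) is immediate from (\ref{tate}). Since we may take $c_{\theta\theta_i}=c+c_i$, it implies (ii) unless both levels equal $m/2$. In that case $f(x+y)=f(x)f(y)\psi_K(cxy)$ on $\p_K^{m/2}$. If $\ell(\theta')\le m/2$ and $\theta'(1+x)=\psi_K(c'x)$ on $\p_K^{m/2}$, a translation of the sum in (\ref{tate}) therefore gives
\begin{equation}\label{half}
\eps(\theta\theta')=\theta'(c)^{-1}f(-c'/c)^{-1}\eps(\theta).
\end{equation}
Apply this with $c'=c_1$, $c_2$ and $c_1+c_2$.
\end{proof}

\subsection{Ramified types.}\label{types}
Let $n\ge1$ be odd and put $h=\lfloor n/4\rfloor+1$, so that $2h-1\le(n+1)/2\le2h$. Let $\PP^j$ be the set of $x\in M_2(K)$ such that
$$\min\bigl(2v_K(x_{11}),\,2v_K(x_{22}),\,2v_K(x_{12})+n,\,2v_K(x_{21})-n\bigr)\ge j.$$
These are the powers of the radical of an Iwahori order. Given $T,D\in K$ with $v_K(D)=-n$ and $v_K(T)>-n/2$, put
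$$\alpha=\alpha(T,D)=\begin{pmatrix}0&-D\\1&T\end{pmatrix},\qquad
P(a)=\det(\alpha+a)=a^2+Ta+D.$$
Then $E=K[\alpha]$ is a ramified quadratic field, $\PP^j\cap E=\p_E^j$, and $\PP^0$ is the only hereditary order normalized by $E^\x$. A \emph{type} $(\alpha,\Lambda)$ is a character $\Lambda$ of $J=E^\x(1+\PP^{(n+1)/2})$ such that
$$\Lambda(1+x)=\psi_K(\tr\alpha x),\qquad x\in\PP^{(n+1)/2}.$$
The representation $\pi=\cind_J^{GL(2,K)}\Lambda$ is irreducible and cuspidal with $\Sw(\pi)=n$, and every cuspidal representation of Swan conductor $n$ arises in this way \cite[\S15]{BH2}. We may change $T$ modulo $\p_K^{1-h}$ and $D$ modulo $U_K^h$ without changing $(J,\Lambda)$.

For $\ell(\vp)<n/2$, let $a=a_\vp$ be any element such that $\vp(1+x)=\psi_K(ax)$ on $\p_K^h$, for example $c_\vp$. Every $a$ with $v_K(a)>-n/2$ is obtained, and we may take $a=0$ if $\ell(\vp)<h$. On $\PP^{(n+1)/2}$ we have $\vp(\det(1+x))=\psi_K(a\tr x)$. By \cite[25.2, 25.5]{BH2},
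\begin{equation}\label{epstype}
\eps(\vp\pi)=\Lambda(\alpha+a)^{-1}\,\vp(P(a))^{-1}\,\psi_K(T+2a).
\end{equation}

\begin{Lemma}
Let $\pi$ be cuspidal, with odd Swan conductor $n$ and central character $\omega$. Suppose that $T$ and $D$ satisfy
$$\omega(1+x)=\psi_K(Tx)\quad(x\in\p_K^h),\qquad
\eps(\vp\pi)=\vp(D)^{-1}\eps(\pi)\quad(\ell(\vp)<h).$$
Then $\pi$ has a type $(\alpha(T,D),\Lambda)$, and $\Lambda$ is determined by $\Lambda|_{K^\x}=\omega$ and {\rm(\ref{epstype})}. In particular, $n$, $\omega$ and the $\eps(\vp\pi)$ with $\ell(\vp)<n/2$ determine $\pi$.
\end{Lemma}

\begin{proof}
The two conditions hold for any type of $\pi$, and they determine $T$ modulo $\p_K^{1-h}$ and $D$ modulo $U_K^h$. Every element of $E^\x$ of odd valuation lies in $K^\x(\alpha+a)$ for some $a$ with $v_K(a)>-n/2$, and such elements generate $E^\x$.
\end{proof}

If $\psi_K(x)$ is replaced by $\psi_K(\nu x)$, the formulas of \ref{abelian} and \ref{types} remain true after dividing $c_\theta,a_\vp,T$ by $\nu$ and $D$ by $\nu^2$, the order being again the one normalized by $K[\alpha]^\x$. We use them in this way for $(F,\psi)$. If $F/F_0$ is ramified then $v_F(\nu)=t$, so that $v_F(c_\theta)=-\ell(\theta)-t$ and $v_F(D)=-n-2t$.

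\section{The supercuspidal packets of $U(1,1)(F_0)$}\label{packets}

\subsection{}\label{reduction}
We realize $G=U(1,1)(F_0)$ as the group of fixed points of the involution $\tau(g)=(\det\ol g)^{-1}\ol g$ of $\tl G=GL(2,F)$. By Hilbert's Theorem 90,
$$G=\{z^{-1}g:\ z\in F^\x,\ g\in GL(2,F_0),\ \det g=Nz\}.$$
Thus $F^\x G$ has index $2$ in the similitude group $G'=F^\x GL(2,F_0)$.

The packets of $G$ are the $G'$-orbits of irreducible representations. The stable base change of a packet is the $\tau$-invariant representation $\tl\pi$ of $\tl G$ whose twisted character at $g$ is, up to a fixed sign, the character of the packet on the stable class of $g\tau(g)$, whenever that class is regular. The labile base change is $\mu\tl\pi$. See \cite[\S\S11.1, 11.4]{Ro}; we take the same definitions in positive characteristic.

Let $\pi_0$ be a cuspidal representation of $GL(2,F_0)$ with central character $\omega$, and let $\Omega$ be a character of $F^\x$ extending $\omega$. Together they define a representation $\Omega\boxtimes\pi_0$ of $G'$. \emph{Throughout, $\Pi$ denotes the representation of $\tl G$ whose parameter is the restriction of that of $\pi_0$.}

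\begin{Proposition}
(i) The restriction of $\Omega\boxtimes\pi_0$ to $G$ is the sum of the members of a supercuspidal packet, and every such packet is obtained. The packet has two elements if $\eta\pi_0\simeq\pi_0$, and one otherwise.

\noindent(ii) Write $\pi_0=\cind_J\Lambda$ for a cuspidal type $(J,\Lambda)$. Define a representation $\Lambda_G$ of $J_G=G\cap F^\x J$ by $\Lambda_G(z^{-1}g)=\Omega(z)^{-1}\Lambda(g)$. The sum of the packet is $\cind_{J_G}^G\Lambda_G$ if $\eta\circ\det$ is non-trivial on $J$. Otherwise the packet consists of this representation and its conjugate under $G'$.

\noindent(iii) The stable and labile base changes of the packet are $\ol\Omega^{-1}\Pi$ and $\mu\ol\Omega^{-1}\Pi$.
\end{Proposition}

\begin{proof}
Extend the central character of a representation of $G$ to $F^\x$. Then (i) is Clifford theory for $F^\x G\subset G'$, and (ii) is Mackey's formula.

For (iii) we use Shintani's identity \cite{La,HL}. There is an involution $\mathcal I$ with $\mathcal I\Pi(g)\mathcal I=\Pi(\ol g)$ and $\tr(\Pi(g)\mathcal I)=\tr\pi_0(\gamma)$ whenever $g\ol g$ is conjugate to a regular element $\gamma$ of $GL(2,F_0)$. Put $z=\det\ol g$ and $\tl\pi=\ol\Omega^{-1}\Pi$. Since $\Pi$ has central character $\omega_F=\Omega\ol\Omega$, we find
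$$\tl\pi(\tau g)=\Omega(z)^{-1}\Pi(\ol g)=\mathcal I\tl\pi(g)\mathcal I.$$
Finally $g\tau(g)$ is conjugate to $z^{-1}\gamma\in G$, and $\tr(\tl\pi(g)\mathcal I)=\Omega(z)^{-1}\tr\pi_0(\gamma)$ is the character of the packet at $z^{-1}\gamma$.
\end{proof}

It remains to compute $\Pi$ from a type of $\pi_0$. The pair $(\vp_F\Omega,\vp\pi_0)$ defines the same packet as $(\Omega,\pi_0)$, so we may assume that $\pi_0$ has minimal conductor among its twists.

\subsection{Tame packets.}\label{tame}
Suppose that $p$ is odd or $\Sw(\pi_0)$ is even. Then $\pi_0=I(E,\xi)$ for an admissible pair $(E/F_0,\xi)$. Its type is the one constructed in \cite[\S19]{BH2} from $(E/F_0,\Delta_\xi\xi)$, where $\Delta_\xi$ is the explicit tame character of \cite[34.4]{BH2}. When $E/F_0$ is unramified, $\Delta_\xi$ is unramified of order $2$. The same dictionary applies over $F$, so it is enough to give the answer in terms of pairs.

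\begin{Proposition}
If $E=F$, then $\Pi$ is the principal series attached to $(\xi,\ol\xi)$. If $E\ne F$ and $\xi\circ N_{EF/E}=\xi_1\circ N_{EF/F}$, it is the principal series attached to $(\xi_1,\xi_1\eta_{EF/F})$, where $\eta_{EF/F}$ is the class field character. In all other cases $(EF/F,\xi\circ N_{EF/E})$ is an admissible pair and $\Pi=I(EF,\xi\circ N_{EF/E})$.
\end{Proposition}

\begin{proof}
Apply Mackey's formula to the parameter. Admissibility needs checking only when $EF/F$ is ramified. Then $EF/E$ is unramified, so the norm maps $U^1_{EF}$ onto $U^1_E$, and $\xi\circ N_{EF/E}$ is not invariant under $\mathrm{Gal}(EF/F)$ on $U^1_{EF}$.
\end{proof}

\subsection{Wild packets.}\label{wild}
\emph{From now on $p=2$, the integer $n=\Sw(\pi_0)$ is odd, and $\pi_0$ is given by a type $(\alpha,\Lambda)$}, with $T,D,P,E,h$ as in \ref{types}. Let $X$ be the group of characters of $F_0^\x$ of level less than $n/2$. For $\vp\in X$ and $a=a_\vp$, put
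\begin{equation}\label{e}
e(\vp)=\Lambda(\alpha+a)^{-1}\,\vp(P(a))^{-1}\,\psi_0(T+2a)=\eps(\vp\pi_0).
\end{equation}

\begin{Lemma}
If $F/F_0$ is unramified, or is ramified with $2t>n$, the packet is a singleton. Suppose that it is ramified with $2t<n$, and consider the function $\vp\mapsto e(\eta\vp)/e(\vp)$ on $X$. Exactly one of the following holds.
\begin{itemize}
\item[(A)] The function is identically $1$. Then $\eta\pi_0\simeq\pi_0$, and the packet has two elements.
\item[(B)] It is identically $-1$. Then $\eta\eta_0\pi_0\simeq\pi_0$, and the packet is a singleton.
\item[(C)] It is not constant. Then the packet is a singleton.
\end{itemize}
\end{Lemma}

\begin{proof}
We have $e(\eta_0\vp)=-e(\vp)$, and $\Sw(\eta\pi_0)=2t$ if $2t>n$. This gives the first assertion. If the function is constant, its value is $\pm1$ because $\eta^2=1$. The rest follows from Lemma \ref{types}.
\end{proof}

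When $F/F_0$ is ramified and $2t<n$, we put
$$m=n-t.$$
Then $\ell(\vp_F)<m$ for all $\vp\in X$. If $\chi$ is a character of $F^\x$ of level $m$, then by (\ref{regular}) and (\ref{ind}) the representation $I(F,\chi)$ is cuspidal of Swan conductor $n$. Its central character is $\eta\cdot\chi|_{F_0^\x}$.

\section{The wild endoscopic packets}\label{endo}

In case (A) we have $\pi_0=I(F,\xi)$ for a character $\xi$ of level $m$, unique up to conjugation. The field $E$ need not be isomorphic to $F$, so $\xi$ cannot be obtained by restricting $\Lambda$. We first fix the upper half of $\xi$, and then give a formula for the rest.

\subsection{}\label{approx}
For a character $\xi_0$ of $F^\x$ of level $m$ and for $\vp\in X$, put
$$M(\vp)=\lambda\,\eps(\xi_0\vp_F)/e(\vp).$$
We call $\xi_0$ an \emph{approximation} if $\xi_0|_{F_0^\x}=\omega\eta$ and $M(\vp)=M(1)$ whenever $2\ell(\vp_F)\le m$. By (\ref{half}) and Lemma \ref{abelian}(i), this depends only on the restriction of $\xi_0$ to $F_0^\x U_F^{\lceil m/2\rceil}$. For $2\ell(\vp_F)<m$ the condition is the congruence on $Nc_{\xi_0}$ expressed by $\vp(Nc_{\xi_0})=e(1)/e(\vp)$. Approximations exist, since $M=1$ for $\xi$ and for $\ol\xi$.

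\begin{Lemma}
If $\xi_0$ is an approximation, one of $\xi/\xi_0$ and $\ol\xi/\xi_0$ has level less than $m/2$.
\end{Lemma}

\begin{proof}
Exchanging $\xi$ and $\ol\xi$ if necessary, assume that $\rho=\xi/\xi_0$ has level $j\le\ell(\ol\xi/\xi_0)$. Suppose that $2j\ge m$. As $\rho$ is trivial on $F_0^\x$, the integer $j$ is odd. So $i=m-j$ has the parity of $t$, and $i=r^\sharp$ for an integer $r\le i\le m/2$.

Put $y=1-c_\rho/c_\xi$, which lies in $U_F^i$ but not in $U_F^{i+1}$. We have $M(\vp)=\eps(\xi\rho^{-1}\vp_F)/\eps(\xi\vp_F)$. For $\ell(\vp)\le r$, Lemma \ref{abelian} (part (i) if $i=0$, part (ii) otherwise) gives
$$1=M(\vp)/M(1)=\vp(Ny)^{-1}.$$
Hence $Ny\in U_0^{r+1}$. This forces $i=r=t$, and $y$ is the non-trivial element of the kernel of (\ref{norm}).

By (\ref{regular}), $\xi/\ol\xi$ also has level $m-t=j$. The same argument, applied to the approximation $\ol\xi$, shows that $1-c_{\xi/\ol\xi}/c_\xi$ represents the same element of the kernel. So $\rho$ and $\xi/\ol\xi$ agree on $U_F^j$. Then $\ell(\ol\xi/\xi_0)<j$, a contradiction.
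\end{proof}

\subsection{}\label{rect}
\begin{Proposition}
Let $\xi_0$ be an approximation. There is a character $\rho$ of $F^\x$, trivial on $F_0^\x$ and of level less than $m/2$, such that
\begin{equation}\label{rho}
\rho(c_{\xi_0\vp_F})=\lambda\,\eps(\xi_0\vp_F)\,\Lambda(\alpha+a)\,\vp(P(a))\,\psi_0(-T-2a)
\end{equation}
for all $\vp\in X$, where $a=a_\vp$. For any such $\rho$ we have $\pi_0=I(F,\xi_0\rho)$.
\end{Proposition}

\begin{proof}
By Lemma \ref{abelian}(i), condition (\ref{rho}) says that $\lambda\eps(\xi_0\rho\vp_F)=e(\vp)$. So the character provided by Lemma \ref{approx} satisfies it. Conversely, it implies that $I(F,\xi_0\rho)$ and $\pi_0$ have the same twisted local constants. They also have the same conductor and central character, and Lemma \ref{types} applies.
\end{proof}

\begin{Corollary}
In case {\rm(A)}, the stable base change of the packet is the principal series attached to $(\xi\ol\Omega^{-1},\ol\xi\,\ol\Omega^{-1})$, where $\xi=\xi_0\rho$.
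\end{Corollary}

\section{Stable base change of the wild singleton packets}\label{single}

Paragraphs \ref{adapted} and \ref{gamma} construct the data needed in case (C). The theorem is stated in \ref{main} and proved in \ref{pf1}--\ref{pf3}.

\subsection{Construction of the twisting character.}\label{adapted}
Assume that we are in case (C). For a character $\chi$ of $F^\x$ of level $m$, put
$$\kappa=\omega\eta\cdot\chi|_{F_0^\x},\qquad k=\ell(\kappa),\qquad
R_\chi(\vp)=e(\vp)\,\eps(\chi\vp_F^{-1})\quad(\vp\in X).$$
Note that $2k<n$. The results of Section \ref{pairs} apply to the pair $(\pi_0,I(F,\chi))$, and the function called $R$ there is $\lambda R_\chi$. We say that $\chi$ is \emph{adapted} if $R_\chi$ is constant on the characters of level less than $n/2-k$.

\begin{Lemma}
(i) Adapted characters exist. One is obtained from any $\chi$ with $Nc_\chi\in DU_0^{\min(t,h)}$ by at most $\max(0,t-h)$ of the corrections described in the proof. No correction is needed if $k\ge h$.

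\noindent(ii) Let $\chi$ be adapted and put $\tl n=n+2k-2t$. Then $2k>n-2t$ and $\tl n<\min(4k,2m)$.

\noindent(iii) If moreover $\ell(\theta)<\tl n/2$, then $\chi\theta$ is adapted, with the same $k$.
\end{Lemma}

\begin{proof}
Let $r=r(\chi)$ be the largest integer $r\le(n+1)/2$ such that $R_\chi$ is constant on the characters of level less than $r$. Thus $\chi$ is adapted exactly when $r>n/2-k$. We claim that
\begin{equation}\label{never}
r\ge t\quad\text{and}\quad t<n/2-k\quad\text{cannot both hold.}
\end{equation}
Indeed, Lemma \ref{low} would then show that $R_\chi(\eta\vp)/R_\chi(\vp)$ is independent of $\vp$. As $\eta_F=1$, this ratio is $e(\eta\vp)/e(\vp)$, contradicting (C).

(i) Characters as in the statement exist by (\ref{norm}), and they have level $m$. For $\ell(\vp)<\min(t,h)$, Lemma \ref{abelian}(i) gives $R_\chi(\vp)/R_\chi(1)=\vp(Nc_\chi/D)=1$. So $r\ge\min(t,h)\ge1$.

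Suppose that $\chi$ is not adapted. Then $r<n/2-k$, so $r<t$ by (\ref{never}). By Lemma \ref{low} there is $u\in U_0^r\smallsetminus U_0^{r+1}$ with $R_\chi(\vp)=\vp(u)R_\chi(1)$ for $\ell(\vp)\le r$. Choose $x\in\p_F^r$ with $uN(1+x)\in U_0^{r+1}$, and a character $\theta$ of level $m-r$ with $c_\theta\in xc_\chi U_F^1$. For $\ell(\vp)\le r$, Lemma \ref{abelian}(ii) gives
$$R_{\chi\theta}(\vp)/R_{\chi\theta}(1)=\vp\bigl(uN(1+x)\bigr)=1.$$
So the correction $\chi\mapsto\chi\theta$ increases $r$. Since $r<t$ for every character that is not adapted, the process stops within the stated number of steps. If the initial $\chi$ is not adapted, then $h\le r<n/2-k$, whence $k<h$.

(ii) If $t<n/2-k$, then $r\ge t$ because $\chi$ is adapted. So (\ref{never}) gives $2k>n-2t$, which is the inequality $\tl n<4k$. The inequality $\tl n<2m$ is $2k<n$.

(iii) By (ii) we have $\ell(\theta)<m$ and $\ell(\theta|_{F_0^\x})\le\ell(\theta)/2<k$, so the level and $k$ are unchanged. Let $\ell(\vp)<n/2-k$. Then $\ell(\vp)<t$, so
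$$\ell(\vp_F)+\ell(\theta)\le\tfrac{n-1}2-k+\tfrac{\tl n-1}2=m-1.$$
By Lemma \ref{abelian}(ii), $R_{\chi\theta}(\vp)/R_{\chi\theta}(1)=R_\chi(\vp)/R_\chi(1)=1$.
\end{proof}

\begin{Remark}
The level of $\chi|_{F_0^\x}$ is $m/2$ if $m$ is even, and is smaller otherwise. So if the maximum of $\ell(\omega)$, $t$ and $(n-t)/2$ is an integer and is attained only once, it equals $k$. Then $k\ge n/3$, and no correction is needed.
\end{Remark}

\subsection{Construction of the constants $\Gamma(\chi)$.}\label{gamma}
Let $\chi$ be adapted, so that $k\ge1$. Put
$$Y=\{\vp:2\ell(\vp)<n-k\},\qquad Z=\{\vp:2\ell(\vp)\le n-k\}.$$
By Proposition \ref{phase} there is a unit $u$ with $R_\chi(\vp)=\vp(u)R_\chi(1)$ for all $\vp\in Y$, and there is $\vp_*\in X$ with
\begin{equation}\label{crit}
a_{\vp_*}=D(u-1)/c_\kappa .
\end{equation}
Put $\chi_*=\chi\cdot(\vp_*\circ N)^{-1}$ and
\begin{equation}\label{Gamma}
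\Gamma(\chi)=\lambda^{-1}\,\eps(\kappa)\,\eps(\chi_*)\,e(\vp_*)\,\mathfrak g ,
\end{equation}
where $\mathfrak g=1$ if $k$ is even, and
$$\mathfrak g=q^{-1/2}\sum_{\vp\in Z/Y}R_\chi(\vp_*\vp)/R_\chi(\vp_*)\quad\text{if $k$ is odd.}$$
This last sum is a non-degenerate quadratic Gauss sum with $q$ terms. The other factors of (\ref{Gamma}) are given by (\ref{tate}) and (\ref{e}).

\subsection{Description of the base changes.}\label{main}
\begin{Theorem}
Let $F_0$ have residual characteristic $2$. Let $\{\pi\}$ be the singleton packet defined by $\Omega$ and a type $(\alpha,\Lambda)$ of odd Swan conductor $n$. Its stable and labile base changes are $\ol\Omega^{-1}\Pi$ and $\mu\ol\Omega^{-1}\Pi$, where $\Pi$ is as follows.

\smallskip
\noindent(i) {\rm $F/F_0$ unramified.} The representation $\Pi$ has the type $(\alpha,\tl\Lambda)$ with
$$\tl\Lambda(x)=(-1)^{v_{EF}(x)}\Lambda(N_{EF/E}\,x),\qquad x\in(EF)^\x.$$

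\noindent(ii) {\rm $F/F_0$ ramified, $2t<n$, case (B).} Let $F'/F_0$ be the ramified extension attached to $\eta\eta_0$, and let $\xi'$ be the character of $F'^\x$ given by Proposition \ref{rect} for $F'$. Then $\Pi=I(FF',\xi'\circ N_{FF'/F'})$ is cuspidal, attached to an admissible pair for the unramified extension $FF'/F$.

\smallskip
\noindent(iii) {\rm $F/F_0$ ramified, $2t>n$.} Put $\chi=1$, $\tl n=n$ and $\delta=c_\eta$. Choose $\tl D\in F^\x$ with $N\tl D\in D\,P(\delta)\,U_0^h$. Each character of $F^\x$ of level less than $n/2$ is $\vp_F$ for a unique $\vp\in X$. With $a=a_\vp$, put
$$\Gamma(\vp_F)=e(\vp)\,\Lambda(\alpha+a+\delta)^{-1}\,(\eta\vp)(P(a+\delta))^{-1}\,\psi_0(T+2a).$$

\noindent(iv) {\rm $F/F_0$ ramified, $2t<n$, case (C).} Let $\chi$ be adapted, let $\Gamma$ be the function {\rm(\ref{Gamma})} on adapted characters, and put
$$\tl n=n+2k-2t,\qquad\tl D=c_\kappa\,c_{\chi_*}.$$

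In cases (iii) and (iv), choose $\tl T\in F$ with $\chi^2\omega_F(1+x)=\psi(\tl Tx)$ for $v_F(x)>\tl n/4$. Then $\chi\Pi$ is cuspidal of odd Swan conductor $\tl n$. It has the type $(\tl\alpha,\tl\Lambda)$, where $\tl\alpha=\alpha(\tl T,\tl D)$, $\tl\Lambda|_{F^\x}=\chi^2\omega_F$, and
\begin{equation}\label{answer}
\tl\Lambda(\tl\alpha+b)=\Gamma(\chi\theta)^{-1}\,\theta(b^2+\tl Tb+\tl D)^{-1}\,\psi(\tl T+2b)
\end{equation}
whenever $\ell(\theta)<\tl n/2$ and $\theta(1+x)=\psi(bx)$ for $v_F(x)>\tl n/4$.
\end{Theorem}

In every case $\eta\pi_0\not\simeq\pi_0$, so the parameter stays irreducible over $F$ and $\Pi$ is cuspidal. Its central character is $\omega_F$. By Lemma \ref{types}, in cases (iii) and (iv) it is enough to prove
\begin{equation}\label{goal}
\begin{cases}
\Sw(\chi\Pi)=\tl n,\\
\eps(\chi\theta\Pi)=\Gamma(\chi\theta)&\text{if }\ell(\theta)<\tl n/2,\\
\eps(\chi\theta\Pi)=\theta(\tl D)^{-1}\eps(\chi\Pi)&\text{if }\ell(\theta)<\tl n/4.
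\end{cases}
\end{equation}

\subsection{Cases (i) and (ii).}\label{pf1}
In case (ii), $\pi_0$ is in case (A) relative to $F'$. So $\pi_0=I(F',\xi')$, and Mackey's formula concludes.

Case (i) follows from the work of Bushnell and Henniart. In any characteristic, the endo-class of $\Pi$ is a tame lift of that of $\pi_0$ \cite[Introduction, \S7, and 6.2]{BH3}. Since $E\otimes F$ is a field, there is only one such lift. It is represented by the simple character attached to $\alpha$ and $\psi$ that equals $\Lambda\circ N_{EF/E}$ on $U^1_{EF}$ \cite[\S\S9--11]{BH1}. So $\Pi$ has a type $(\alpha,\tl\Lambda)$ that satisfies the stated formula on $F^\x U^1_{EF}$. This subgroup and $\alpha$ generate $(EF)^\x$. By (\ref{ind}),
$$\eps(\Pi)=\lambda^{-2}e(1)e(\eta_0)=-e(1)^2,$$
and (\ref{epstype}) gives $\tl\Lambda(\alpha)=-\Lambda(\alpha)^2$, as required.

\subsection{Case (iii).}\label{pf2}
Here $(n+1)/2\le t$, so by (\ref{norm}) the map $\vp\mapsto\vp_F$ is a level-preserving bijection from $X$ to the characters of $F^\x$ of level less than $n/2$, and $\tl D$ exists. By (\ref{ind}), $\Sw(\Pi)+2t=n+2t$ and
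$$\lambda^2\eps(\vp_F\Pi)=e(\vp)\,\eps(\eta\vp\pi_0).$$
The representation $\eta\vp\pi_0$ is induced from $\Lambda_1=\Lambda\cdot(\eta\vp)\circ\det$. The group $J$ contains $1+\PP^t$, and $\Lambda_1(1+x)=\psi_0(\tr\beta x)$ on $\PP^{t+1}$, where $\beta=\alpha+a+\delta$. The non-abelian Gauss sum of \cite[25.2, 25.5]{BH2} is a scalar. Evaluating it on the line where $J$ acts by $\Lambda_1^{-1}$ gives $\eps(\eta\vp\pi_0)=\Lambda_1(\beta)^{-1}\psi_0(\tr\beta)\,\mathcal G$, with
$$\mathcal G=q^{-1}\sum_{x\in\PP^t/\PP^{t+1}}\eta(\det(1+x))\,\psi_0(\delta\tr x).$$
If $t$ is odd, take antidiagonal representatives. The summand is then $\psi_0(-\delta x_{12}x_{21})$, and $\mathcal G=1$. If $t$ is even, take diagonal representatives. Then $\mathcal G$ is the square of the normalized sum in (\ref{tate}) for $\eta$. In both cases $\lambda^2=\psi_0(2\delta)\mathcal G$, so $\eps(\vp_F\Pi)=\Gamma(\vp_F)$.

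For $\ell(\vp)<h$ we take $a=0$ and find $\Gamma(\vp_F)/\Gamma(1)=\vp(DP(\delta))^{-1}=\vp_F(\tl D)^{-1}$. This proves (\ref{goal}).

\subsection{Case (iv).}\label{pf3}
For an adapted $\chi$, let $S_\chi$ be the sum of $R_\chi$ over $X$ modulo unramified characters. By Proposition \ref{phase}, it is a positive multiple of $R_\chi(\vp_*)\mathfrak g$, which has modulus $1$. The parameter of the pair $\pi_0\x I(F,\chi)$ is induced from that of $\chi\Pi$. So (\ref{ind}) and Proposition \ref{barnes} give
$$\Sw(\chi\Pi)+2t=n+2k,\qquad
\eps(\chi\Pi)=\lambda^{-1}\eps(\kappa)\,S_\chi/|S_\chi|=\Gamma(\chi).$$
By Lemma \ref{adapted}(iii), this applies also to $\chi\theta$ when $\ell(\theta)<\tl n/2$. We obtain the first two lines of (\ref{goal}).

Now let $\ell(\theta)<\tl n/4$. By Lemma \ref{adapted}(ii), $2\ell(\theta)<m$ and $2\ell(\theta|_{F_0^\x})<k$. Write $c(\vp)=c_{\chi\vp_F^{-1}}$. Lemma \ref{abelian}(i) gives
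$$\eps(\kappa\cdot\theta|_{F_0^\x})=\theta(c_\kappa)^{-1}\eps(\kappa),\qquad
R_{\chi\theta}(\vp)=\theta(c(\vp))^{-1}R_\chi(\vp).$$
For $\vp'\in Z$ we may take $c(\vp\vp')=c(\vp)-c_{\vp'_F}$, and
$$v_F\bigl(c_{\vp'_F}/c(\vp)\bigr)\ge m-\ell(\vp')^\sharp\ge\min\Bigl(k,\frac{n+k}2-t\Bigr)>\frac{\tl n}4 .$$
The last inequality holds because $\tl n<4k$ and $2t<n$. So $\theta(c(\vp))$ is constant on the cosets of $Z$. By Proposition \ref{phase}, the sum of $R_\chi$ over each coset of $Z$ other than $\vp_*Z$ vanishes. Hence $S_{\chi\theta}=\theta(c_{\chi_*})^{-1}S_\chi$. This gives the last line of (\ref{goal}), and the theorem is proved. \qed

\subsection{Two examples.}
Take $F_0=\mathbb Q_2$, with $\psi_0(x)=\exp(\pi ix)$ on $\mathbb Z[1/2]$.

(1) Let $n=1$ and $\omega=1$, with $T=0$ and $D=1/2$. Every ramified $F$ falls under (iii), which gives $\eps(\Pi)=\eta(\delta^2+1/2)\,\eps(\pi_0)$. The sign is $\eta(3)=-1$ if $t=1$, and $1$ if $t=2$. This agrees with the result of \cite{Ch} mentioned in the introduction.

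(2) Let $F=\mathbb Q_2(\iota)$ with $\iota^2=-1$, so that $t=1$ and $\lambda=i$. Put $\zeta=\exp(\pi i/4)$. Let $\chi$ be the character of level $2$ with $\chi(\iota)=i$ and $\chi(1+\iota)=\zeta$. Take $n=3$, $T=1/2$ and $D=1/8$. Identify $E$ with $F$ by $\alpha=(1+\iota)/4$, and let $\Lambda|_{E^\x}=\chi$.

Then $e(1)=\zeta$ and $e(\eta)=\zeta^3$. So we are in case (C), and $\pi_0$ is exceptional since no non-trivial quadratic twist fixes it. The character $\chi$ is adapted, with $\kappa=\eta$, $k=1$, $\vp_*=1$, $\mathfrak g=\zeta$ and $\eps(\chi)=i$. We get $\Gamma(\chi)=\Gamma(\chi^{-1})=-1$. The type of $\chi\Pi$ is therefore given by
$$\tl n=3,\quad\tl\alpha=\alpha\Bigl(\frac12,\frac{1+\iota}8\Bigr),\quad
\tl\Lambda|_{F^\x}=\chi^2,\quad\tl\Lambda(\tl\alpha)=1,\quad\tl\Lambda\Bigl(\tl\alpha+\frac12\Bigr)=i.$$

\section{Local constants of pairs of ramified types}\label{pairs}

This section uses only Section 1.

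\subsection{Data and aim.}\label{data}
Let $\pi_1,\pi_2$ be cuspidal representations of $GL(2,F_0)$ with the same odd Swan conductor $n$ and with central characters $\omega_1,\omega_2$. Put $\kappa=\omega_1\omega_2$ and $k=\ell(\kappa)$, so that $2k<n$. Let $X$ be the group of characters of level less than $n/2$. The function
$$R(\vp)=\eps(\vp\pi_1)\,\eps(\vp^{-1}\pi_2)$$
is invariant under unramified characters, and all sums over $\vp$ are taken modulo these. We relate $S=\sum_{\vp\in X}R(\vp)$ to $\eps(\pi_1\x\pi_2)$, and then evaluate it.

Let $(\alpha,\Lambda)$ and $(\alpha',\Lambda')$ be types for $\pi_1$ and for the contragredient of $\pi_2$. We use the notation of \ref{types}, with primes for the second type. The element $\alpha$ stays fixed. We may and do take $T'=T-c_\kappa$. Let $\rho$ be the character $\Lambda/\Lambda'$ of $J\cap J'$; it equals $\kappa$ on $F_0^\x$. Since $\eps(\vp^{-1}\pi_2)\eps(\vp\pi_2^\vee)=\omega_2(-1)$, formula (\ref{epstype}) gives, with $a=a_\vp$,
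\begin{equation}\label{R}
R(\vp)=\mathrm{const}\cdot\Lambda(\alpha+a)^{-1}\,\Lambda'(\alpha'+a)\,\vp\bigl(P'(a)/P(a)\bigr).
\end{equation}

\subsection{A Barnes identity.}\label{barnes}
\begin{Proposition}
If $k\ge1$ and $S\ne0$, then
$$\Sw(\pi_1\x\pi_2)=n+2k,\qquad\eps(\pi_1\x\pi_2)=\eps(\kappa)\,S/|S|.$$
\end{Proposition}

\begin{proof}
Put $d(z)=\left(\begin{smallmatrix}z&0\\0&1\end{smallmatrix}\right)$, $\mathbf n(y)=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$ and $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $\mathbf 1_j$ be the characteristic function of $\{z:v(z)=-j\}$. The letter $C$ denotes positive constants independent of $s$.

Let $W_i$ be the $\psi_0$-Whittaker function of $\pi_i$ with $W_i(d(z))=\mathbf 1_0(z)$, and put $f(g)=W_1(g)W_2(d(-1)g)$. Since $\kappa$ is ramified, the $L$-factors of the pair are trivial. The functional equation \cite[\S14]{Ja}, \cite[2.7]{JPSS} reads
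\begin{multline*}
\int f(g)\,\kappa(\det g)^{-1}\,\widehat\Phi((0,1)g)\,|\det g|^{1-s}dg\\
=\omega_2(-1)\,\eps(s,\pi_1\x\pi_2,\psi_0)\int f(g)\,\Phi((0,1)g)\,|\det g|^sdg .
\end{multline*}
Here the integrals are over $\mathbf n(F_0)\backslash GL(2,F_0)$, and
$$\widehat\Phi(x,y)=\iint\Phi(x',y')\psi_0(x'y-y'x)\,dx'dy'.$$
Let $\Phi$ be the characteristic function of $\p_0^j\x(1+\p_0^j)$, with $j$ large. The integral on the right is then a constant $C$. The function $\widehat\Phi(x,y)$ equals $C\psi_0(-x)$ on $\p_0^{1-j}\x\p_0^{1-j}$ and vanishes elsewhere.

The integral on the left converges absolutely for $\mathrm{Re}\,s\ll0$. In it, write $g=-x\,d(z)\,w\,\mathbf n(y)$, with bottom row $(x,xy)$. It becomes
$$C\iiint f(d(z)w\mathbf n(y))\,\kappa(z)^{-1}|z|^{-s}\;\kappa(-x)^{-1}\psi_0(-x)|x|^{1-2s}\,dx\,dy\,d^\x z,$$
taken over $x,xy\in\p_0^{1-j}$. Only the shell $v(x)=-k$ contributes to the integral in $x$. That integral is therefore $C\eps(\kappa)q^{-2ks}$ if $y\in\p_0^{-l}$, where $l=j-k-1$, and is zero otherwise.

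In the tensor product of the Kirillov models, the integral over $\p_0^{-l}$ of $\mathbf n(y)\mathbf 1_0\otimes\mathbf n(y)\mathbf 1_0$ is $C$ times the characteristic function of the pairs of units $(z,z')$ with $z+z'\in\p_0^{l+1}$. This equals
$$C\sum_{\ell(\vp)\le l}\vp(-1)\,(\vp^{-1}\mathbf 1_0)\otimes(\vp\mathbf 1_0).$$
By the functional equation for $GL(2)$ \cite[2.18]{JL},
$$\pi_i(w)(\vp^{-1}\mathbf 1_0)=\eps(\vp\pi_i)\,\vp\omega_i\,\mathbf 1_{n(\vp)},\qquad n(\vp)=\max(n,2\ell(\vp)).$$
Evaluate the first factor at $z$ and the second at $-z$, and integrate in $z$. The signs $\omega_2(-1)$ on the two sides cancel, leaving
$$\eps(s,\pi_1\x\pi_2,\psi_0)=C\,\eps(\kappa)\,q^{-2ks}\sum_{\ell(\vp)\le l}R(\vp)\,q^{-n(\vp)s}.$$
The coefficient of $q^{-(n+2k)s}$ on the right is $C\eps(\kappa)S\ne0$. The left side is the monomial $\eps(\pi_1\x\pi_2)\,q^{(1/2-s)\Sw(\pi_1\x\pi_2)}$, and $|\eps(\pi_1\x\pi_2)|=1$. The proposition follows.
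\end{proof}

\subsection{Characters of low level.}\label{low}
We begin with an observation.

\smallskip
\noindent$(*)$ \emph{Suppose that $k<h\le r\le(n+1)/2$ and that $R$ is constant on the characters of level less than $r$. Then we may take $\alpha'=\alpha$, and $\rho$ is trivial on $U_E^j$ whenever $j\ge n+1-2r$ and $j>2k$.}
\smallskip

Indeed, (\ref{R}) with $a=0$ gives $D'\in DU_0^h$, and $k<h$ gives $T'\in T+\p_0^{1-h}$. So we may abandon the normalization of $T'$ and take $\alpha'=\alpha$. Then $R(\vp)=\mathrm{const}\cdot\rho(\alpha+a)^{-1}$. Hence $\rho(1+a/\alpha)=1$ for $v(a)>-r$. Every element of $U_E^j$ is the product of such an element and an element of $U_0^{k+1}$, and $\rho$ is trivial on $U_0^{k+1}$.

\begin{Lemma}
Let $1\le r<n/2-k$, and suppose that $R$ is constant on the characters of level less than $r$. Then there is $u\in U_0^r$ such that $R(\vp\vp')=\vp'(u)R(\vp)$ for all $\vp\in X$ and all $\vp'$ with $\ell(\vp')\le r$.
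\end{Lemma}

\begin{proof}
Put $a=a_\vp$. If $r<h$, then (\ref{R}) gives $R(\vp\vp')/R(\vp)=\vp'(P'(a)/P(a))$. The hypothesis says that $u=D'/D$ lies in $U_0^r$. We have
$$P'(a)/P(a)=1+(D'-D-c_\kappa a)/P(a),$$
with $P(a)\in DU_0^1$ and $v(c_\kappa a/D)>n/2-k>r$. So this quotient lies in $uU_0^{r+1}$.

If $r\ge h$, then $k<h$, and $(*)$ applies with $j=n+1-2r$. With $a'=c_{\vp'}$,
$$R(\vp\vp')/R(\vp)=\rho\bigl(1+a'/(\alpha+a)\bigr)^{-1}=\rho(1+a'/\alpha)^{-1}.$$
This is independent of $\vp$, so it is a character of $\vp'$. It is trivial for $\ell(\vp')<r$, so it has the required form.
\end{proof}

\subsection{Stationary phase.}\label{phase}
Let $Y\subset Z$ be the subgroups of $X$ defined by $2\ell(\vp)<n-k$ and by $2\ell(\vp)\le n-k$.

\begin{Proposition}
Suppose that $k\ge1$ and that $R$ is constant on the characters of level less than $n/2-k$.

\noindent(i) For each $\vp\in X$, the map $\vp'\mapsto R(\vp\vp')/R(\vp)$ is a character of $Y$. For $\vp=1$ it is $\vp'\mapsto\vp'(u)$, for some unit $u$.

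\noindent(ii) There is $\vp_*\in X$ with $a_{\vp_*}=D(u-1)/c_\kappa$. The character in (i) is trivial if and only if $\vp\in\vp_*Z$.

\noindent(iii) The number $\mathfrak g=[Z:Y]^{-1/2}\sum_{\vp'\in Z/Y}R(\vp_*\vp')/R(\vp_*)$ has modulus $1$, and $S$ is a positive multiple of $R(\vp_*)\mathfrak g$.
\end{Proposition}

\begin{proof}
\emph{Step 1: normalization.} Put $\Delta=\alpha-\alpha'$. We may assume that
\begin{equation}\label{close}
v(D'-D)>-n/2-k,\qquad\Delta\in\PP^{-2k},\qquad\rho|_{U_E^{2k+1}}=1.
\end{equation}
If $k<h$, this is $(*)$ with $r=(n+1)/2-k$. If $k\ge h$, the characters of level less than $n/2-k$ have level less than $h$, so the hypothesis says that $D'/D\in U_0^{(n+1)/2-k}$. Together with $v(T-T')=-k$, this gives the first two conditions. The third follows, since $2k+1\ge(n+1)/2$ and $\rho(1+x)=\psi_0(\tr\Delta x)$ on $\PP^{(n+1)/2}$.

Write an element of $\p_E^k$ as $x=b+b'\alpha^{-1}$ with $b,b'\in F_0$. Both terms lie in $\p_E^k$, and $x$ differs from $b+b'\alpha'^{-1}$ by $b'\alpha^{-1}\Delta\alpha'^{-1}\in\PP^{n-k}$. As $n-k\ge(n+1)/2$, we get $U_E^k\subset J'$. So we may define
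$$Q(x)=\rho(1+x)^{-1}\psi_0(\tr\Delta x),\qquad x\in\p_E^k .$$
This function is trivial on $\p_E^{2k+1}$ and on $\p_E^{(n+1)/2}$. By (\ref{close}),
\begin{equation}\label{quad}
Q(x_1+x_2)=Q(x_1)\,Q(x_2)\,\rho(1+x_1x_2).
\end{equation}

\smallskip
\emph{Step 2: translation by $Z$.} Let $\vp\in X$ and $\vp'\in Z$. Put $a=a_\vp$, and choose $a'=a_{\vp'}$ with $2v(a')\ge k-n$. We claim that
\begin{equation}\label{shift}
R(\vp\vp')/R(\vp)=\vp'\bigl(P'(a)/P(a)\bigr)\,Q\bigl(a'/(\alpha+a)\bigr).
\end{equation}
Put $A=\alpha+a$, $A'=\alpha'+a$, $x=a'A^{-1}\in\p_E^k$ and $x'=a'A'^{-1}$. Then $1+x'=(1+x)(1+y)$, where
$$y=(1+x)^{-1}x\Delta A'^{-1}\in\PP^{n-k}.$$
By (\ref{R}), the left side of (\ref{shift}) equals
$$\vp'\bigl(P'(a)/P(a)\bigr)\,\rho(1+x)^{-1}\cdot\Lambda'(1+y)\,(\vp\vp')(\det(1+y)).$$
The last two factors have product $\psi_0(\tr y(A'+a'))$. Now
$$\tr y(A'+a')=\tr\bigl(\Delta(1+x')(1+x)^{-1}x\bigr).$$
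Since $(1+x')(1+x)^{-1}\in1+\PP^{n-k}$, this is congruent to $\tr\Delta x$ modulo $\tr\PP^{n-2k}\subset\p_0$. This proves (\ref{shift}).

\smallskip
\emph{Step 3: the critical set.} By (\ref{quad}), $Q$ is additive on $\p_E^{k+1}$. So $Q=\psi_0\circ L$ there, for some $F_0$-linear form $L$ on $E$. The lattice $\p_E^{k+1}$ is the direct sum of its intersections with $F_0$ and $F_0\alpha$, and $\rho=\kappa$ on $F_0^\x$. We may therefore take
$$L(1)=T-T'-c_\kappa.$$
Put
$$z=L(A^{-1})=\frac{L(T-\alpha)+aL(1)}{P(a)},\qquad B=D'-D+L(T-\alpha).$$
As $Q$ is trivial on $\p_E^{2k+1}$, we have $v(L(T-\alpha))>-n/2-k$, and so $v(B)>-n/2-k$. As $Q$ is trivial on $\p_E^{(n+1)/2}$, which contains $\p_0^{1-h}A^{-1}$, we have $v(z)\ge h$.

Let $\vp'\in Y$ and take $a'=c_{\vp'}$. Then $x\in\p_E^{k+1}$ and $Q(x)=\psi_0(a'z)=\vp'(1+z)$. Also $P'(a)/P(a)=1+z'$, where
$$z'=\frac{D'-D-(T-T')a}{P(a)},\qquad v(z')>\frac n2-k.$$
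Thus $v(zz')>3n/4-k>(n-k)/2$, and (\ref{shift}) becomes
\begin{equation}\label{linear}
\frac{R(\vp\vp')}{R(\vp)}=\vp'(1+z+z')=\vp'\Bigl(1+\frac{B-c_\kappa a}{P(a)}\Bigr).
\end{equation}
This proves (i), with $u\equiv1+B/D$ modulo $\p_0^{\lceil(n-k)/2\rceil}$.

Put $r=\lfloor(n-k)/2\rfloor$, so that $h-1\le r<n/2$. The character (\ref{linear}) is trivial exactly when $a\equiv B/c_\kappa$ modulo $\p_0^{-r}$. The element $D(u-1)/c_\kappa$ satisfies this congruence, and its valuation exceeds $-n/2$ because that of $B/c_\kappa$ does. This proves (ii).

\smallskip
\emph{Step 4: the Gauss sum.} By (i) and (ii), the sum of $R$ over a coset of $Y$ vanishes unless the coset lies in $\vp_*Z$, and $R$ is constant on each coset that does. So $S$ is a positive multiple of $R(\vp_*)\mathfrak g$.

If $k$ is even, then $Z=Y$ and $\mathfrak g=1$. If $k$ is odd, then $r=(n-k)/2\ge h$, and $\vp'\mapsto a'$ identifies $Z/Y$ with $\p_0^{-r}/\p_0^{1-r}$. Write $H(a')=R(\vp_*\vp')/R(\vp_*)$. Since $A^2\in-DU_E^1$, formulas (\ref{shift}) and (\ref{quad}) give
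$$\frac{H(a'+a'')}{H(a')H(a'')}=\rho(1+a'a''A^{-2})=\kappa(1-a'a''/D)=\psi_0(-c_\kappa a'a''/D).$$
This pairing is non-degenerate, because $v(c_\kappa/D)=2r$. Hence $|\sum H|^2=q$, that is, $|\mathfrak g|=1$.
\end{proof}

\end{document}
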